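\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\title{Sharp Dimension Reduction for a $Q$-Curvature-Type Equation on $\Sph^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B06, 35J61, 45G10, 53C18}
\keywords{$Q$-curvature-type equation, Beckner's inequality, symmetry, moving spheres}

\begin{document}

\begin{abstract}
We determine on how many coordinates a solution of
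$$\alpha P_Nu+(N-1)!\Big(1-\frac{e^{Nu}}{\int_{\Sph^N}e^{Nu}dw}\Big)=0\qquad\text{on }\Sph^N$$
can depend, when $0<\alpha\le\frac12$ and $N\ge\frac4\alpha-3$. Every solution is a function of fewer than $\frac1\alpha-1$ linear coordinates. If $\frac1\alpha$ is not an integer, every number of coordinates allowed by this bound occurs. Thus the constant $\frac12$ of the Chang--Yang conjecture is the first of a sequence of sharp thresholds $\frac12,\frac13,\frac14,\dots$. We deduce a sharp Beckner inequality with constant $\frac1{k+1}$ for symmetric functions. The proof removes a quadratic polynomial from the logarithmic Green kernel and applies the maximum principle to the remainder.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{A $Q$-curvature-type equation}

Let $N\ge3$, and let $dw$ be the rotation invariant probability measure on $\Sph^N\subset\R^{N+1}$. The critical GJMS operator $P_N$ annihilates constants and multiplies spherical harmonics of degree $\ell\ge1$ by $\Gamma(\ell+N)/\Gamma(\ell)$. We study the equation
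\begin{equation}\label{eq}
\alpha P_Nu+(N-1)!\Big(1-\frac{e^{Nu}}{\int_{\Sph^N}e^{Nu}dw}\Big)=0,\qquad\alpha>0 .
\end{equation}
Its solutions are the critical points in $H^{N/2}(\Sph^N)$ of
\[
\cJ_\alpha(u)=\frac\alpha2\int_{\Sph^N}uP_Nu\,dw+(N-1)!\int_{\Sph^N}u\,dw-\frac{(N-1)!}{N}\log\int_{\Sph^N}e^{Nu}dw .
\]
Beckner \cite{B} proved that $\cJ_1\ge0$. The Chang--Yang conjecture (see \cite{CY}) asserts that $\cJ_{1/2}(u)\ge0$ when $e^{Nu}dw$ has its center of mass at the origin.

The range $\alpha\ge\frac12$ is now understood. On $\Sph^2$ it was settled by Gui and Moradifam \cite{GM1}. In higher dimensions, Gui, Li, Wei and Ye proved the conjectured inequality \cite{GLWY1}. In \cite{GLWY2}, the starting point of this paper, they showed that axially symmetric solutions with $\alpha\ge\frac12$, $\alpha\ne1$ are constant if $N$ is even or $N\in\{3,5,7\}$. Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY} then obtained the same conclusion for all solutions and all $N\ge3$.

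Below $\frac12$ rigidity is lost, and the question becomes how much symmetry survives. On $\Sph^2$ there are nonconstant solutions \cite{Lin}, and for small $\alpha$ there are solutions without axial symmetry \cite{GH}. Shi, Sun, Tian and Wei \cite{SSTW} proved that even solutions on $\Sph^2$ are axially symmetric for $\alpha\ge\frac14$, and Gui and Moradifam \cite{GM2} obtained symmetry results for $\alpha\ge\frac13$. Both papers use the two-dimensional sphere covering inequality. For $N\ge3$, nonconstant axially symmetric solutions were constructed in \cite{GHX}. We know of no published symmetry theorem for $N\ge3$ and $\alpha<\frac12$.

We treat every $\alpha\le\frac12$. Define the \emph{rank} of a function $u$ on $\Sph^N$ to be the least dimension of a subspace $E\subset\R^{N+1}$ such that $u(x)$ depends only on the orthogonal projection of $x$ to $E$. Equivalently, $u$ is invariant under $O(E^\perp)$. Rank zero means constant, and rank at most one means axially symmetric. To a solution $u$ we attach
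\begin{equation}\label{M}
g=\frac{e^{Nu}}{\int_{\Sph^N}e^{Nu}dw},\qquad d\mu=g\,dw,\qquad M=\int_{\Sph^N}x\otimes x\,d\mu .
\end{equation}
The matrix $M$ is positive definite and has trace one.

\begin{theorem}\label{main}
Let $0<\alpha\le\frac12$ and $N\ge\frac4\alpha-3$. Then every solution $u$ of \eqref{eq} has rank less than $\frac1\alpha-1$. More precisely, if $F$ is the eigenspace of the smallest eigenvalue of $M$, then $u$ is invariant under $O(F)$ and
\[
\dim F^\perp<\frac1\alpha-1 .
\]
\end{theorem}

So for an integer $k\ge1$ and $N\ge4k+1$, all solutions with $\frac1{k+1}\le\alpha\le\frac12$ depend on at most $k-1$ coordinates. The case $k=1$ is the known rigidity at $\alpha=\frac12$, and $k=2$ is axial symmetry. The main content lies in the cases $k\ge3$, where solutions without axial symmetry exist. The next theorem shows that none of the thresholds can be lowered.

\begin{theorem}\label{sharp}
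Let $r\ge1$ be an integer and $N\ge2r-1$. If $r+1<\frac1\alpha<N+1$ and $\frac1\alpha$ is not an integer, then \eqref{eq} has a solution of rank exactly $r$.
\end{theorem}

Since the rank never exceeds $N+1$, the two theorems give the following.

\begin{corollary}
Let $0<\alpha\le\frac12$.
\begin{enumerate}
\item If $N\ge\frac4\alpha-3$ and $\frac1\alpha$ is not an integer, the ranks of the solutions of \eqref{eq} are exactly the integers $r$ with $0\le r<\frac1\alpha-1$.
\item In every dimension, all solutions have rank less than $\frac4\alpha-2$.
\end{enumerate}
\end{corollary}

Each threshold comes with a sharp inequality. Let $V\subset\R^{N+1}$ have dimension $r\le N$, and let $p_0,\dots,p_r$ be the vertices of a regular simplex inscribed in the unit sphere of $V$. We write $\Gamma_r=S_{r+1}\times O(V^\perp)$, where $S_{r+1}$ acts on $V$ by permuting the vertices.

\begin{theorem}\label{ineq}
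Let $k\ge2$ and $N\ge4k+1$. Let $\Gamma\subset O(N+1)$ be a closed subgroup with no nonzero invariant subspace of dimension less than $k$. Then
\[
\cJ_{\frac1{k+1}}(u)\ge0\qquad\text{for all $\Gamma$-invariant }u\in H^{N/2}(\Sph^N).
\]
For $\Gamma=\Gamma_k$, the constant $\frac1{k+1}$ cannot be replaced by a smaller one.
\end{theorem}

\begin{remark}
We do not expect the condition $N\ge\frac4\alpha-3$ to be optimal. It is natural to conjecture that the rank is less than $\frac1\alpha-1$ in every dimension, but we do not prove this.
\end{remark}

\subsection{Main ideas of the proof}

We use the method of moving spheres in integral form \cite{CLO,Li}. For $\alpha<1$, a conformal change of variables produces a term of the wrong sign in \eqref{eq}, and the usual argument stops at once. We compensate for this term with a part of the kernel. On a hemisphere, the reflected Green kernel dominates a quadratic polynomial, and the integral of this polynomial is controlled by the center of mass and by $M$. This allows spheres to move along an eigenvector $e$ of $M$ all the way to the equator, provided that the eigenvalue is at most $\frac\alpha3$. The outcome is a reflection symmetry and a positive function $\psi$ on the hemisphere.

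We then use $\psi$ as a supersolution for the linearized equation, again with a quadratic polynomial removed from the kernel. Comparing $\psi$ with the rotational derivatives of $u$ shows that every other eigenvalue of $M$ either equals that of $e$ or is, up to an explicit error, at least $\frac{\alpha}{1-\alpha}$. Since $M$ has trace one, few eigenvalues can be that large. The polynomial is chosen so that nothing is lost when $\mu$ is concentrated at the vertices of a regular simplex. This is why the thresholds are exact.

The matrix $M$ was used for \eqref{eq} in \cite{GLWY1,GHLWXY}, where its largest eigenvalue is estimated by applying the Cauchy--Schwarz inequality to the kernel $(1-x\cdot y)^{-1}$. Our polynomial minorants are a pointwise form of that idea. Theorems \ref{sharp} and \ref{ineq} use Struwe's monotonicity method \cite{ST,J}.

\subsection{Outline of the paper}

Section \ref{prelim} collects integral identities and conformal transformation formulas. Section \ref{est} contains the two main estimates. The theorems are proved in Section \ref{proofs}. Appendix \ref{app} supplies a compactness lemma, which is needed only for Theorem \ref{sharp}.

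\section{Preliminaries}\label{prelim}

Integrals without a domain are taken over $\Sph^N$. For a unit vector $e$ we write $x_e=x\cdot e$.

\subsection{Integral identities}

Let $u\in H^{N/2}(\Sph^N)$ solve \eqref{eq}. Beckner's inequality gives $g\in L^p$ for all finite $p$, so $u$ is smooth by elliptic regularity. On functions of mean zero, $(N-1)!\,P_N^{-1}$ has the kernel $-\log(1-x\cdot y)$; see \cite[Lemma 2.2]{GHLWXY}. Hence \eqref{eq} is equivalent to
\begin{equation}\label{green}
\log g(x)=-\frac N\alpha\int\log(1-x\cdot y)\,d\mu(y)+c
\end{equation}
with a constant $c$. For a smooth vector field $Y$ on $\Sph^N$, set
\[
\psi_Y=-\frac{\dv(gY)}g,\qquad
\Xi_Y(x,y)=(Y_x+Y_y)\log(1-x\cdot y)=\frac{(Y(x)-Y(y))\cdot(x-y)}{1-x\cdot y}.
\]
The function $\Xi_Y$ is bounded. We also define
\[
\cK f(x)=-\frac N\alpha\int\log(1-x\cdot y)f(y)\,d\mu(y).
\]

\begin{lemma}\label{ident}
For smooth $f$ and $Y$,
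\begin{gather}
\int f\psi_Y\,d\mu=\int Yf\,d\mu,\label{id1}\\
\psi_Y-\cK\psi_Y=\frac N\alpha\int\Xi_Y(\cdot,y)\,d\mu(y)-\dv Y,\label{id2}\\
\int\dv Y\,d\mu=\frac N{2\alpha}\iint\Xi_Y\,d\mu\,d\mu.\label{id3}
\end{gather}
If $\alpha\ne1$, then $\int x\,d\mu=0$.
\end{lemma}

\begin{proof}
Identity \eqref{id1} is the divergence theorem. It remains valid for $f\in W^{1,1}$, and in particular for $f(y)=\log(1-x\cdot y)$. Differentiating \eqref{green} therefore gives
\[
Y\log g=-\frac N\alpha\int\Xi_Y(\cdot,y)\,d\mu(y)-\cK\psi_Y .
\]
Since $\psi_Y=-Y\log g-\dv Y$, this is \eqref{id2}. To get \eqref{id3}, insert \eqref{green} into $\int\dv Y\,d\mu=-\int Y\log g\,d\mu$ and symmetrize in $x$ and $y$.

The field $X_e=e-x_ex$ satisfies
\begin{equation}\label{Xe}
\dv X_e=-Nx_e,\qquad\Xi_{X_e}=-(x_e+y_e).
\end{equation}
For this field \eqref{id3} is the Kazdan--Warner identity $(1-\frac1\alpha)\int x_e\,d\mu=0$.
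\end{proof}

\subsection{Reflections and conformal dilations}

Fix a unit vector $e$, and put
\[
x'=x-x_ee,\qquad\sigma x=x'-x_ee,\qquad H=\{x\in\Sph^N:x_e>0\}.
\]
The reflected Green kernel
\begin{equation}\label{G}
G(x,y)=\log\frac{1-x\cdot\sigma y}{1-x\cdot y}=\int_{-x_e}^{x_e}\frac{y_e\,d\zeta}{1-x'\cdot y'+\zeta y_e}
\end{equation}
is symmetric, odd under $\sigma$ in each variable, and positive on $H\times H$.

For $0\le L<1$ consider the conformal map $T_L$ and its conformal factor $J_L$:
\[
T_Lx=\frac{\sqrt{1-L^2}\,x'+(x_e+L)e}{1+Lx_e},\qquad J_L(x)=\frac{\sqrt{1-L^2}}{1+Lx_e}.
\]
The map $T_L$ sends $H$ onto the cap $\{x_e>L\}$, and
\begin{equation}\label{chord}
1-T_Lx\cdot T_Ly=J_L(x)J_L(y)(1-x\cdot y).
\end{equation}
The pullback of $\mu$ by $T_L$ has density $g_L=(g\circ T_L)J_L^N$. By \eqref{green} and \eqref{chord},
\begin{equation}\label{gL}
\log g_L(x)=-\frac N\alpha\int\log(1-x\cdot y)\,g_L(y)\,dw(y)+\frac{N(1-\alpha)}\alpha\log(1+Lx_e)+c_L .
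\end{equation}
Define
\[
W_L(x)=\frac\alpha N\log\frac{g_L(\sigma x)}{g_L(x)},\qquad
\Theta_L(x)=\log\frac{1+Lx_e}{1-Lx_e},\qquad
d\nu_L(y)=\big(g_L(\sigma y)-g_L(y)\big)dw(y).
\]
Subtracting the values of \eqref{gL} at $\sigma x$ and at $x$, we find
\begin{equation}\label{W}
W_L(x)=\int_HG(x,y)\,d\nu_L(y)-(1-\alpha)\Theta_L(x).
\end{equation}

\section{Estimates in terms of the second moments}\label{est}

Throughout this section $0<\alpha<1$, $u$ is a solution of \eqref{eq}, and $e$ is a unit vector with $Me=me$. There is no restriction on the dimension.

\subsection{Reflection symmetry}

\begin{proposition}\label{mirror}
If $3m\le\alpha$, then $u\circ\sigma=u$, and $\psi_{X_e}\ge0$ on $H$.
\end{proposition}

The next lemma shows that the integral in \eqref{W} outweighs the negative term.

\begin{lemma}\label{key}
Let $0<L<1$, and suppose that $W_L\ge0$ on $H$. Then there is $\varepsilon>0$ such that
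\[
W_L\ge(\alpha-3m+\varepsilon)\,\Theta_L\quad\text{on }H.
\]
\end{lemma}

\begin{proof}
The hypothesis says that $\nu_L\ge0$ on $H$. For $y\in H$ put $y^+=T_Ly$ and $y^-=T_L\sigma y$, that is,
\begin{equation}\label{ypm}
y^\pm=\frac{\sqrt{1-L^2}\,y'+(L\pm y_e)e}{1\pm Ly_e}.
\end{equation}
Changing variables, we have for every continuous $f$
\begin{equation}\label{split}
\int f\,d\mu=\int_Hf(y^-)\,d\nu_L(y)+\int_H\big(f(y^+)+f(y^-)\big)g_L(y)\,dw(y).
\end{equation}

\emph{Step 1: a quadratic minorant of $G$.} Fix $x\in H$ and write $\Theta=\Theta_L(x)$. For $|\zeta|\le x_e$ let
\[
b_\zeta=\frac{\sqrt{1-L^2}\,x'+(\zeta+L)e}{1+L\zeta},\qquad\text{so that}\qquad
1-|b_\zeta|^2=\frac{(1-L^2)(x_e^2-\zeta^2)}{(1+L\zeta)^2}\ge0 .
\]
Inverting \eqref{ypm} gives $y_e=\frac{L-y^-_e}{1-Ly^-_e}$ and $y'=\frac{\sqrt{1-L^2}\,(y^-)'}{1-Ly^-_e}$. Substitution in \eqref{G} yields
\[
G(x,y)=\int_{-x_e}^{x_e}\frac{L-y_e^-}{1-b_\zeta\cdot y^-}\,\frac{d\zeta}{1+L\zeta}.
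\]
The measure $\frac{d\zeta}{1+L\zeta}$ on $[-x_e,x_e]$ has mass $\Theta/L$. Let $b$ be the average of $b_\zeta$ with respect to it. Since $y_e^-<L$ and $\frac1{1-t}\ge1+t$ for $t<1$,
\begin{equation}\label{minor}
G(x,y)\ge\frac\Theta L\,q(y^-),\qquad\text{where}\quad q(\eta)=(L-\eta_e)(1+b\cdot\eta).
\end{equation}
We have $|b|\le1$. From $\frac{\zeta+L}{1+L\zeta}=\frac1L\big(1-\frac{1-L^2}{1+L\zeta}\big)$ we compute
\[
b\cdot e=\frac1L\Big(1-(1-L^2)\frac{2Lx_e}{(1-L^2x_e^2)\,\Theta}\Big).
\]
As $2Lx_e\le\Theta\le\frac{2Lx_e}{1-L^2x_e^2}$, it follows that
\begin{equation}\label{be}
0\le b\cdot e\le L .
\end{equation}

\emph{Step 2: the integral of the minorant.} Since $\int\eta\,d\mu=0$ and $Me=me$,
\[
\int q\,d\mu=L-m\,b\cdot e .
\]
The points $y^\pm$ lie on one meridian. Let $\varphi^\pm\in[-\frac\pi2,\frac\pi2]$ be their latitudes, so that $y_e^\pm=\sin\varphi^\pm$, and let $2\gamma=\varphi^+-\varphi^-\in(0,\pi]$. Then $|y^++y^-|=2\cos\gamma$, and \eqref{chord} gives
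\[
\sin^2\gamma=\frac{(1-L^2)y_e^2}{1-L^2y_e^2}.
\]
Put $\ell^\pm=L-y_e^\pm=\mp\frac{(1-L^2)y_e}{1\pm Ly_e}$. By \eqref{ypm},
\[
\ell^++\ell^-=2L\sin^2\gamma,\qquad\ell^+y^-+\ell^-y^+=2\sin^2\gamma\;e .
\]
Writing $\ell^+y^++\ell^-y^-=(\ell^++\ell^-)(y^++y^-)-(\ell^+y^-+\ell^-y^+)$, we obtain
\[
q(y^+)+q(y^-)=2\sin^2\gamma\,\big(L-b\cdot e+L\,b\cdot(y^++y^-)\big)
\le2\sin^2\gamma\,\big(L-b\cdot e+2L\cos\gamma\big).
\]
Introduce the numbers
\[
S=\int_H2\sin^2\gamma\;g_L\,dw,\qquad Z=\int_H4\sin^2\gamma\cos\gamma\;g_L\,dw,
\]
which do not depend on $x$. By \eqref{split} and \eqref{be},
\[
\int_Hq(y^-)\,d\nu_L\ge L-m\,b\cdot e-(L-b\cdot e)S-LZ\ge L\big(1-\max\{m,S\}-Z\big).
\]
Because $\nu_L\ge0$, we may combine this with \eqref{minor} and \eqref{W} to get
\begin{equation}\label{almost}
W_L\ge\big(\alpha-\max\{m,S\}-Z\big)\Theta_L\quad\text{on }H.
\end{equation}

\emph{Step 3: comparison with $m$.} Let
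\[
D=(y_e^+)^2+(y_e^-)^2=1-\cos(\varphi^++\varphi^-)\cos2\gamma .
\]
Taking $f(\eta)=\eta_e^2$ in \eqref{split} shows that $\int_HDg_L\,dw\le m$. We claim that
\begin{equation}\label{trig}
4\sin^2\gamma\cos\gamma<2D,\qquad2\sin^2\gamma\,(1+2\cos\gamma)<3D .
\end{equation}
If $\gamma\le\frac\pi4$, then $D\ge1-\cos2\gamma=2\sin^2\gamma$, and \eqref{trig} follows from $\cos\gamma<1$.

If $\gamma>\frac\pi4$, put $t=-\cos2\gamma>0$. Since $|\varphi^++\varphi^-|\le\pi-2\gamma$, we have $D\ge1+t^2$. Therefore
\[
2\sin^2\gamma=1+t\le\tfrac{1+\sqrt2}2(1+t^2)\le\tfrac{1+\sqrt2}2D,\qquad2\cos\gamma\le\sqrt2 .
\]
Now \eqref{trig} follows from $\sqrt2(1+\sqrt2)<4$ and $(1+\sqrt2)^2<6$.

Integrating \eqref{trig} gives $Z<2m$ and $S+Z<3m$. Hence $\max\{m,S\}+Z<3m$, and \eqref{almost} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mirror}]
Let $\mathcal A$ be the set of $L\in(0,1)$ for which $W_L\ge0$ on $H$. It is closed in $(0,1)$.

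The function $W_L(x)$ is smooth in $(L,x)$ and vanishes on $\partial H$. Thus $W_L(x)/x_e$ extends continuously to $[0,1)\times\overline H$. If $L\in\mathcal A$, then Lemma \ref{key} gives $W_L/x_e\ge2L\varepsilon>0$. So $\mathcal A$ is also open.

To see that $\mathcal A$ is not empty, write $L=\tanh\lambda$ and $x_e=\tanh t$ with $0<t\le\infty$. Then
\[
\frac N\alpha W_L(x)=N\Theta_L(x)+\log g(x^-)-\log g(x^+),
\]
and for finite $t$
\[
\Theta_L(x)=\int_{\lambda-t}^{\lambda+t}\tanh s\,ds,\qquad\operatorname{dist}(x^+,x^-)=\int_{\lambda-t}^{\lambda+t}\sech s\,ds .
\]
If $t\le\frac\lambda2$, the distance is at most $\Theta_L(x)/\sinh\frac\lambda2$. If $t\ge\frac\lambda2$, the distance is at most $\pi$, while $\Theta_L(x)\ge\lambda\tanh\frac\lambda2$ because $\Theta_L$ increases with $x_e$. Since $\log g$ is Lipschitz, $W_L>0$ on $H$ for large $\lambda$.

We conclude that $\mathcal A=(0,1)$. Letting $L\to0$ gives $g\circ\sigma\ge g$ on $H$. The same argument applies to $-e$, so $g\circ\sigma=g$.

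Finally, $\partial_L\log g_L|_{L=0}=X_e\log g-Nx_e=-\psi_{X_e}$, and this function is odd under $\sigma$. As $W_0=0$ and $W_L\ge0$ on $H$,
\[
0\le\partial_LW_L|_{L=0}=\frac{2\alpha}N\psi_{X_e}\quad\text{on }H.\qedhere
\]
\end{proof}

\subsection{A gap in the spectrum of $M$}

\begin{proposition}\label{gap}
Suppose that $3m\le\alpha$. Then every eigenvalue $m_a\ne m$ of $M$ satisfies
\[
(1-\alpha)\,m_a>\alpha-(3-\alpha)m .
\]
\end{proposition}

\begin{proof}
Put $\kappa=\alpha-(3-\alpha)m>0$. Let $a\perp e$ be a unit eigenvector with eigenvalue $m_a$. Consider the rotation field $\Omega=x_ae-x_ea$ and the functions
\[
\psi=\psi_{X_e},\qquad\phi=\psi_\Omega .
\]
By Proposition \ref{mirror}, both are odd under $\sigma$, and $\psi\ge0$ on $H$. Since $\Xi_\Omega=0$ and $\dv\Omega=0$, formulas \eqref{id2} and \eqref{Xe} give
\begin{equation}\label{lin}
\psi-\cK\psi=-\frac N\alpha(1-\alpha)x_e,\qquad\phi-\cK\phi=0 .
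\end{equation}
Let $z=\int y_e^2\,y'\,d\mu$, so that $|z|\le m$. From \eqref{id1} and $\int y\,d\mu=0$ we obtain
\begin{equation}\label{mom}
\begin{aligned}
&\int y_e\psi\,d\mu=1-m,\qquad\int y_ey'\psi\,d\mu=-2z,\qquad\int y_ey_a^2\psi\,d\mu=\int(1-3y_e^2)y_a^2\,d\mu<m_a,\\
&\int y_e\phi\,d\mu=0,\qquad\int y_ey'\phi\,d\mu=(m_a-m)\,a .
\end{aligned}
\end{equation}

We now split the kernel. For $x,y\in H$, $G(x,y)$ is the integral of $\frac1{1-t}$ over the interval with center $x'\cdot y'$ and length $2x_ey_e$. The identity
\begin{equation}\label{tangent}
\frac1{1-t}=1-\alpha^2+(1-\alpha)^2t+\frac{\big(\alpha+(1-\alpha)t\big)^2}{1-t}
\end{equation}
therefore shows that
\[
\widetilde G(x,y):=G(x,y)-2x_ey_e\big(1-\alpha^2+(1-\alpha)^2x'\cdot y'\big)\ge0\quad\text{on }H\times H.
\]
The kernel $\widetilde G$ is symmetric. Set $\widetilde\cK f(x)=\frac N\alpha\int_H\widetilde G(x,y)f(y)\,d\mu(y)$. Since $\mu$ is invariant under $\sigma$, every odd function $f$ satisfies
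\[
\cK f(x)=\frac N\alpha\int_HG(x,y)f(y)\,d\mu(y)
=\widetilde\cK f(x)+\frac N\alpha x_e\int y_e\big(1-\alpha^2+(1-\alpha)^2x'\cdot y'\big)f(y)\,d\mu(y).
\]
Inserting \eqref{mom} into \eqref{lin}, we find on $H$
\begin{align}
\psi-\widetilde\cK\psi&=\frac N\alpha(1-\alpha)\,x_e\big(\alpha-(1+\alpha)m-2(1-\alpha)\,x'\cdot z\big)\ge\frac N\alpha(1-\alpha)\,\kappa\,x_e,\label{super}\\
\phi-\widetilde\cK\phi&=\frac N\alpha(1-\alpha)^2(m_a-m)\,x_ex_a .\label{rot}
\end{align}
In particular $\psi>0$ and $0\le\widetilde\cK\psi\le\psi$ on $H$.

As in Schur's test, we integrate the inequality
\[
2\phi(x)\phi(y)\le\phi(x)^2\frac{\psi(y)}{\psi(x)}+\phi(y)^2\frac{\psi(x)}{\psi(y)}
\]
against $\widetilde G\,d\mu\,d\mu$ over $H\times H$. The result is
\[
\int_H\frac{\phi^2}\psi\,(\psi-\widetilde\cK\psi)\,d\mu\le\int_H\phi\,(\phi-\widetilde\cK\phi)\,d\mu .
\]
By \eqref{mom}, $\int_Hx_ex_a\phi\,d\mu=\frac12(m_a-m)$. Hence \eqref{super} and \eqref{rot} imply
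\[
\kappa\int_H\frac{\phi^2}\psi\,x_e\,d\mu\le\frac{1-\alpha}2(m_a-m)^2 .
\]
The Cauchy--Schwarz inequality and \eqref{mom} now give
\[
\frac{(m_a-m)^2}4\le\int_H\frac{\phi^2}\psi\,x_e\,d\mu\int_Hx_ex_a^2\psi\,d\mu
<\frac{1-\alpha}{2\kappa}(m_a-m)^2\cdot\frac{m_a}2 .
\]
Dividing by $(m_a-m)^2$ proves the proposition.
\end{proof}

\begin{remark}
The remainder in \eqref{tangent} vanishes at $t=-\frac\alpha{1-\alpha}$. For $\alpha=\frac1{r+1}$ this number is $-\frac1r$, the inner product of two distinct vertices $p_i$ and $p_j$.
\end{remark}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Let $m$ be the smallest eigenvalue of $M$. Since $M$ has trace one, $(N+1)m\le1$. The hypothesis on $N$ can be written as
\begin{equation}\label{hyp}
(N+1)\alpha\ge4-2\alpha .
\end{equation}
As $\alpha\le\frac12$, it gives $3m\le\frac3{N+1}\le\alpha$. Thus Proposition \ref{mirror} applies to every unit vector $e\in F$. The corresponding reflections generate $O(F)$, so $u$ is invariant under $O(F)$.

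Let $r=\dim F^\perp$. We may assume that $r\ge1$, and then $(N+1)m<1$. The matrix $M$ has $r$ eigenvalues larger than $m$, counted with multiplicity. Proposition \ref{gap} applies to each of them. Taking the trace and using \eqref{hyp}, we get
\begin{align*}
1-\alpha&>r\big(\alpha-(3-\alpha)m\big)+(1-\alpha)(N+1-r)m\\
&=r\big(\alpha-(4-2\alpha)m\big)+(1-\alpha)(N+1)m\\
&\ge r\alpha\big(1-(N+1)m\big)+(1-\alpha)(N+1)m .
\end{align*}
This says that $(1-\alpha-r\alpha)\big(1-(N+1)m\big)>0$. Hence $r<\frac1\alpha-1$.\qed

\subsection{Proofs of Theorems \ref{sharp} and \ref{ineq}}

We need two variational lemmas.

\begin{lemma}\label{mp}
Let $\Gamma\subset O(N+1)$ be a closed subgroup that fixes no nonzero vector. Let $\alpha_0>\frac1{N+1}$, and suppose that $\cJ_{\alpha_0}(v)<0$ for some $\Gamma$-invariant $v$. Then there is $\delta>0$ such that, for almost every $\alpha\in(\alpha_0-\delta,\alpha_0+\delta)$, equation \eqref{eq} has a $\Gamma$-invariant solution $u$ with $\int u\,dw=0$ and $\cJ_\alpha(u)\ge\delta$.
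\end{lemma}

\begin{proof}
Let $\mathcal X$ be the Hilbert space of $\Gamma$-invariant functions in $H^{N/2}$ with mean zero, with $\|u\|^2=\int uP_Nu\,dw$. We may assume that $v\in\mathcal X$. On $\mathcal X$,
\[
\frac1\alpha\cJ_\alpha(u)=\frac12\|u\|^2-\frac1\alpha\mathcal B(u),\qquad\mathcal B(u)=\frac{(N-1)!}N\log\int e^{Nu}dw\ge0 .
\]
By Beckner's inequality and Rellich's theorem, $\mathcal B$ is of class $C^1$ and $\mathcal B'$ is compact. Moreover $\mathcal B(u)=\frac{N!}2\int u^2dw+O(\|u\|^3)$ near $0$.

Elements of $\mathcal X$ have no component of degree one, so $\|u\|^2\ge(N+1)!\int u^2dw$. Consequently
\[
\cJ_\alpha(u)\ge\frac12\Big(\alpha-\frac1{N+1}\Big)\|u\|^2-C\|u\|^3\quad\text{for }\|u\|\le1 .
\]
Thus, for some $\delta>0$ and all $|\alpha-\alpha_0|<\delta$, we have $\cJ_\alpha(v)<0$, and the mountain pass level of $\cJ_\alpha$ between $0$ and $v$ is at least $\delta$.

We apply \cite[Theorem 1.1]{J}. It concerns $C^1$ functionals $A-\lambda B$, with $A$ coercive and $B\ge0$, that have a mountain pass geometry with fixed endpoints for all $\lambda$ in an interval of positive numbers. It provides, for almost every $\lambda$, a bounded Palais--Smale sequence at the mountain pass level. Here $\lambda=\frac1\alpha$. Since $\mathcal B'$ is compact, a subsequence converges to a critical point in $\mathcal X$. By symmetric criticality, this point solves \eqref{eq}.
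\end{proof}

\begin{lemma}\label{test}
If $\alpha<\frac1{r+1}$, then $\cJ_\alpha$ is unbounded from below on $\Gamma_r$-invariant functions.
\end{lemma}

\begin{proof}
For $\frac12<t<1$ put
\[
v_i=-\log(1-t\,p_i\cdot x),\qquad\rho_i=(1-t^2)^{N/2}e^{Nv_i},\qquad\Lambda=-\log(1-t).
\]
Formula \eqref{gL} with $\alpha=1$, $g=1$, $e=-p_i$ and $L=t$ shows that $\rho_i$ is a probability density and that $P_Nv_i=(N-1)!(\rho_i-1)$.

The function $v=\sum_iv_i$ is $\Gamma_r$-invariant. We have $-\log2\le v_i\le\Lambda$, and $v_i$ is bounded in $L^1$ uniformly in $t$. For $i\ne j$, $\rho_j$ is uniformly bounded near $p_i$ and $v_i$ is uniformly bounded away from $p_i$. Hence $\int v_i\rho_j\,dw\le C$. It follows that
\[
\int vP_Nv\,dw\le(N-1)!\,(r+1)\Lambda+C,\qquad\log\int e^{Nv}dw\ge\frac N2\Lambda-C .
\]
Therefore $\cJ_\alpha(v)\le\frac{(N-1)!}2\big(\alpha(r+1)-1\big)\Lambda+C$, which tends to $-\infty$ as $t\to1$.
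\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The group $\Gamma_r$ fixes no nonzero vector. By Lemmas \ref{test} and \ref{mp}, there are $\alpha_n\to\alpha$ and $\Gamma_r$-invariant solutions $u_n$ of mean zero with $\cJ_{\alpha_n}(u_n)\ge\delta>0$. By Lemma \ref{cpt}, a subsequence converges uniformly to a $\Gamma_r$-invariant solution $u$ of \eqref{eq} with mean zero. Testing the equation for $u_n$ with $u_n$ gives
\[
\cJ_{\alpha_n}(u_n)=\frac{(N-1)!}2\int u_ng_n\,dw-\frac{(N-1)!}N\log\int e^{Nu_n}dw .
\]
The right side would tend to zero if $u$ were zero. So $u$ is not constant.

Write $u(x)=U(x_V)$, where $x_V$ is the projection of $x$ to $V$. The function $U$ is smooth in the open unit ball of $V$, and $u$ has rank at most $r$. Suppose that the rank is smaller. Then $u$ is invariant under $O(F)$ for a subspace $F$ with $\dim F\ge N+2-r$.

Since $N\ge2r-1$, there is a unit vector $e\in F\cap V^\perp$. Since $\dim F>\dim V^\perp$, there is $a\in F$ with $a_V\ne0$. The rotation field $(x\cdot a)e-x_ea$ annihilates $u$, which means that $x_e\,a_V\cdot\nabla U(x_V)=0$. Thus $a_V\cdot\nabla U=0$ in the open ball. The orbit of $a_V$ under $S_{r+1}$ spans $V$, so $U$ is constant. This is a contradiction.
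\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Suppose that $\cJ_{1/(k+1)}(v)<0$ for some $\Gamma$-invariant $v$. As $k\ge2$, the group $\Gamma$ fixes no nonzero vector. Lemma \ref{mp} gives a nonconstant $\Gamma$-invariant solution for some $\alpha\in(\frac1{k+1},\frac12)$.

We have $N\ge4k+1>\frac4\alpha-3$, so Theorem \ref{main} applies and gives $\dim F^\perp<k$. The matrix $M$ commutes with $\Gamma$, so $F^\perp$ is $\Gamma$-invariant. Hence $F^\perp=0$ and the solution is constant, a contradiction.

The only proper nonzero invariant subspaces of $\Gamma_k$ are $V$ and $V^\perp$, and both have dimension at least $k$. So $\Gamma_k$ satisfies the hypothesis, and the last assertion follows from Lemma \ref{test}.
\end{proof}

\appendix

\section{Compactness of solutions}\label{app}

The following lemma is of a standard type; see \cite{BM,Nd}. We include the short proof that \eqref{green} allows.

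\begin{lemma}\label{cpt}
Let $u_n$ be solutions of \eqref{eq} with mean zero and parameters $\alpha_n\to\alpha>0$. If $\frac1\alpha$ is not an integer, then a subsequence converges uniformly to a solution with parameter $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{green}, $g_n=e^{c_n+V_n}$ with $V_n(x)=-\frac N{\alpha_n}\int\log(1-x\cdot y)\,d\mu_n(y)$. Since $V_n\ge-C$, we have $c_n\le C$. Pass to a subsequence along which $\mu_n$ converges weakly to a probability measure $\mu_\infty$. Let $\Sigma$ be the finite set of points $p$ with $\mu_\infty(\{p\})\ge\frac\alpha2$.

If $p\notin\Sigma$, there are a closed ball $B$ centered at $p$ and $\theta\in(0,1)$ such that $\mu_n(B)\le\theta\alpha_n/2$ for large $n$. Fix $s\in(1,1/\theta)$. For $x$ in the concentric ball of half the radius, Jensen's inequality gives
\[
e^{sV_n(x)}\le C\int_B\Big(\frac2{1-x\cdot y}\Big)^{s\theta N/2}\frac{d\mu_n(y)}{\mu_n(B)} .
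\]
Hence $e^{V_n}$ is bounded in $L^s$ near $p$.

Suppose first that $\Sigma$ is empty. Then $g_n$ is bounded in $L^s(\Sph^N)$ for some $s>1$, so the functions $V_n$ are bounded and equicontinuous. A subsequence of $u_n=\frac1N(V_n-\int V_n\,dw)$ converges uniformly, and the limit satisfies \eqref{green}. This is the assertion.

Suppose now that $p\in\Sigma$. By lower semicontinuity,
\[
\liminf_nV_n(x)\ge-\frac N2\log(1-x\cdot p)-C .
\]
The function $(1-x\cdot p)^{-N/2}$ is not integrable, so Fatou's lemma gives $\int e^{V_n}dw\to\infty$. Thus $c_n\to-\infty$, and $\mu_\infty$ is supported in $\Sigma$.

Apply \eqref{id3} to $Y=\chi X_p$, where $\chi$ is smooth, equals $1$ near $p$, and vanishes near the other points of $\Sigma$. The kernel $\Xi_Y$ is bounded. By \eqref{Xe}, it equals $-p\cdot(x+y)$ near $(p,p)$. It tends to zero at the other points of $\Sigma\times\Sigma$, because $Y$ vanishes at $p$ and near $\Sigma\setminus\{p\}$. Letting $n\to\infty$, we obtain
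\[
-N\mu_\infty(\{p\})=-\frac N\alpha\,\mu_\infty(\{p\})^2 .
\]
So every point of $\Sigma$ has mass $\alpha$. Then $\frac1\alpha$ is an integer, contrary to the hypothesis.
\end{proof}

\end{document}
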